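\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}

\title[Smoothing estimates for fourth order curvature flows]{A direct proof of
the smoothing estimates for fourth order curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of Streets' pointwise smoothing estimates for
complete solutions of fourth order curvature flows with bounded curvature.  A
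single linear energy estimate takes the place of the compactness theorem and the
nonlinear integral estimates in the original proof.  The resulting bounds are
local, they carry a factor of the curvature bound, and on noncompact manifolds
they need no a priori control of the derivatives of curvature.
\end{abstract}


\maketitle

\section{Introduction}

This paper concerns smooth families of Riemannian manifolds $(M^n,g(t))$ whose
metrics and curvature tensors evolve by
\begin{gather} \label{flow}
\begin{split}
\dt g =&\ \N^2 \Rm * g + \Rm * \Rm,\\
\dt \Rm =&\ - \Delta^2 \Rm + \N^2 \Rm * \Rm + \N \Rm * \N \Rm + \Rm * \Rm * \Rm,
\end{split}
\end{gather}
a system which Streets \cite{StreetsLTB} calls \emph{fourth-order curvature flow}
(FOCF).  Each $*$ product stands for a linear combination of metric
contractions.  We fix the combinations in (\ref{flow}) once and for all, and do
not record the dependence of constants on them.  A solution is \emph{complete}
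if every $g(t)$ is complete.  The main examples are the negative gradient flow
of $\int_M \brs{\Rm}^2 dV$, known as the $L^2$ flow, and the Calabi flow.  For
the latter the contractions may also involve the parallel complex structure,
which makes no difference below.

Since (\ref{flow}) has no maximum principle, the proof of Shi's derivative
estimates for Ricci flow \cite{Shi} does not apply to it.  Integral estimates
are available \cite{StreetsL2}, but making them pointwise ordinarily costs a
Sobolev constant.  The central result of \cite{StreetsLTB} is that a curvature
bound is nevertheless enough.

\begin{thm} \label{global} (\cite{StreetsLTB} Theorem 1.3)  For all $m,n \geq 0$
there is $C = C(m,n)$ with the following property.  Every complete solution
$(M^n,g(t))$ to FOCF with $\brs{\Rm} \leq K$ on $M \times [0,T]$ obeys
\begin{align*}
\sup_M \brs{\N^m \Rm}_{g(t)} \leq C \left( K + t^{-\frac12} \right)^{1 +
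\frac{m}{2}}, \qquad 0 < t \leq T.
\end{align*}
\end{thm}

From this estimate Streets deduces his compactness theorems, the blowup of
curvature at a finite singular time, and a description of nonsingular solutions.
He proves it by contradiction.  A sequence of counterexamples is rescaled and
lifted to tangent spaces, a limit is extracted by a compactness theorem modeled
on Glickenstein's \cite{Glickenstein}, and the convergence is improved using
the nonlinear integral estimates of \cite{StreetsL2} and the Sobolev inequality.
The same scheme was later applied to the ambient obstruction flow by Lopez
\cite{Lopez} and to the conformal Bach flow by Chen, Lu and Qing \cite{CLQ}.  In
(\cite{StreetsCC} \S 1.4) Streets extended it to a local estimate for the $L^2$
flow, which assumes bounds for $\Rm$, $\N \Rm$ and $\N^2 \Rm$ on a family of
time-dependent balls.

Our purpose is to prove Theorem \ref{global} directly.  The argument is local
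by nature, and gives the following statement, in which only $\Rm$ is assumed to
be bounded.

\begin{thm} \label{local} For all $m,n \geq 0$ there is $C = C(m,n)$ with the
following property.  Let $(M^n,g(t))$ be a complete solution to FOCF on
$[0,r^4]$, let $x_0 \in M$, and suppose that
\begin{align*}
\brs{\Rm}(x,t) \leq K \leq r^{-2} \qquad \mbox{whenever } d_{g(t)}(x_0,x) \leq r.
\end{align*}
Then
\begin{align*}
\brs{\N^m \Rm}(x_0,r^4) \leq C K r^{-m}.
\end{align*}
\end{thm}

A suitable choice of $r$ gives Theorem \ref{global}, in a slightly stronger
form.

\begin{cor} \label{sharp} Under the hypotheses of Theorem \ref{global},
\begin{align*}
\sup_M \brs{\N^m \Rm}_{g(t)} \leq C(m,n)\, K \left( K + t^{-\frac12}
\right)^{\frac{m}{2}}, \qquad 0 < t \leq T.
\end{align*}
\end{cor}

The proof rests on two observations.  First, where $\Rm$ and its first $k$
derivatives are bounded, the evolution equations for the first $2k-1$
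derivatives are \emph{linear} in all the remaining ones.  Integration by parts
then bounds these $2k-1$ derivatives in $L^2$ by a multiple of $\sup \brs{\Rm}$,
and for $k > n$ this is enough to bound the first $k$ pointwise by a multiple of
$\sup \brs{\Rm}$.  Second, this gain makes a weighted bound on the first $k$
derivatives improve itself.  The weight is built from the evolving distance
function, whose motion is controlled by the very bound being improved.

\begin{rmk} The proof in \cite{StreetsLTB} selects a point where a scale
invariant ratio attains its supremum over $M \times (0,T]$.  If $M$ is
noncompact, that supremum is not known beforehand to be finite.  Our weight has
compact support, so the issue does not arise.  Theorem \ref{local} also gives a
localization, on time-dependent balls, of the kind asked for in
(\cite{StreetsLTB} Remark 1.14).
\end{rmk}

\begin{rmk} Several devices below are borrowed.  From \cite{StreetsLTB} we take
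the idea of doing energy estimates on the tangent space, where collapsing is
invisible, and the treatment of the cutoff function.  Energy estimates weighted
by powers of a cutoff appear in \cite{KS} and \cite{StreetsL2}.  The passage
from integral to pointwise bounds is the classical proof of Sobolev's lemma by
Taylor's formula.  Absorption in distance-weighted norms is familiar from
Schauder theory (\cite{GT} Chapter 6), and time-dependent balls are used for
point selection in (\cite{Perelman} \S 10) and \cite{StreetsCC}.  Beyond the
basic formulas of Riemannian geometry, the only results we quote without proof
are the comparison theorems in Lemma \ref{comparison}.
\end{rmk}

The paper is arranged as follows.  Section \ref{background} records three
standard facts.  In section \ref{linearsec} we prove the linear estimate, and in
section \ref{proofsec} we derive Theorem \ref{local}, Corollary \ref{sharp} and
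Theorem \ref{global} from it.

\section{Background} \label{background}

We may assume that $M$ is connected and $n \geq 2$.  Throughout we write
\begin{align*}
u_j := \N^j \Rm, \qquad L := \N^a \Delta \N_a.
\end{align*}
The operator $L$ is chosen so that $\int \IP{LS,S'} = \int \IP{\N^2 S, \N^2 S'}$
on a compact domain, whenever $S'$ and $\N S'$ vanish on the boundary.  The
system (\ref{flow}) is preserved under pullback by local diffeomorphisms.  It is
also preserved by the rescaling $\rho^{-2} g(t_1 + \rho^4 t)$, which multiplies
$\brs{u_j}$ by $\rho^{j+2}$.

\begin{lemma} \label{evolution} Along a solution to FOCF, for every $l \geq 0$,
\begin{align*}
(\dt + L) u_l = \sum_{a+b = l+2} u_a * u_b + \sum_{a+b+c = l} u_a * u_b * u_c.
\end{align*}
\end{lemma}

\begin{proof} For any tensor $S$, the variation of the connection and the Ricci
identity give
\begin{align*}
[\dt, \N] S = \N \dt g * S = (u_3 + u_0 * u_1) * S, \qquad
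[\N, \Delta] S = u_0 * \N S + u_1 * S.
\end{align*}
The second formula implies
\begin{align*}
[\N, \Delta^2] S = \sum_{a+b=3} u_a * \N^b S, \qquad
L S - \Delta^2 S = \sum_{a+b=2} u_a * \N^b S.
\end{align*}
Differentiating (\ref{flow}) and inducting on $l$, we obtain the claim with
$\Delta^2$ in place of $L$.  The last formula allows us to exchange the two.
\end{proof}

Next we state the Rauch and Hessian comparison theorems (\cite{Petersen} Chapter
6) in the form we need.  They concern Jacobi fields along radial geodesics, and
involve no hypothesis on the injectivity radius.

\begin{lemma} \label{comparison} Let $(M^n,g)$ be complete, with $\brs{\Rm} \leq
1$ on the closed ball $\overline{B}(x,1)$, and let $D = \{ y \in T_x M : \brs{y}
\leq 1 \}$.  Then $\exp_x$ is nonsingular on $D$, and there the metric $h =
\exp_x^* g$ and the Euclidean metric $g_x$ satisfy
\begin{align*}
C(n)^{-1} g_x \leq h \leq C(n) g_x, \qquad \brs{\N_h^2 \brs{y}^2}_h \leq C(n).
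\end{align*}
\end{lemma}

The last fact holds for any smooth family of complete metrics.

\begin{lemma} \label{distance} Let $g(t)$, $t \in [0,1]$, be a smooth family of
complete metrics on $M$, fix $x_0 \in M$, and put $d(x,t) = d_{g(t)}(x_0,x)$.
\begin{enumerate}
\item For each $R > 0$, the set $\{d \leq R\}$ is relatively compact in $M
\times [0,1]$.
\item For each $x$, the function $d(x,\cdot)$ is Lipschitz.  For almost every
$t$ one has $\brs{\dt d(x,t)} \leq \frac12 \int_\gamma \brs{\dt g} ds$, where
$\gamma$ is any minimizing $g(t)$-geodesic from $x$ to $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof} Fix $t_0$.  The closed $g(t_0)$-ball of radius $3R$ about $x_0$ is
compact, so on it $g(t) \geq \frac14 g(t_0)$ for all $t$ near $t_0$.  For these
$t$, no curve from $x_0$ of $g(t)$-length at most $R$ can leave that ball.
Covering $[0,1]$ by finitely many such time intervals proves (1).

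For fixed $x$ the function $d(x,\cdot)$ is bounded, as one sees by measuring a
fixed curve.  By (1), all the geodesics $\gamma$ therefore lie in one compact
set.  There $\brs{\dt g}$ is bounded, so $d(x,\cdot)$ is Lipschitz.  Finally,
the $g(\tau)$-length of $\gamma$ is at least $d(x,\tau)$, with equality at $\tau
= t$.  Hence the two have the same derivative at any $t \in (0,1)$ where
$d(x,\cdot)$ is differentiable, which gives (2).
\end{proof}

\section{A linear smoothing estimate} \label{linearsec}

In this section we show that, at a scale where enough derivatives of curvature
are bounded, they are in fact bounded by a multiple of the curvature itself.

\begin{prop} \label{linear} Fix $k \geq n+1$.  Let $(M^n,g(t))$ be a complete
solution to FOCF on $[-1,0]$, and suppose that on $\overline{B}_{g(0)}(x,1)
\times [-1,0]$ one has
\begin{align*}
\brs{\Rm} \leq K, \qquad \brs{u_j} \leq 1 \quad (0 \leq j \leq k).
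\end{align*}
Then $\brs{u_j}(x,0) \leq C(k,n) K$ for $0 \leq j \leq k$.
\end{prop}

\begin{proof} All constants depend only on $k$ and $n$.  Pull the solution back
to the unit ball $D \subset T_x M$ by the exponential map of $g(0)$, keeping the
same notation.  Since $k \geq 3$, equation (\ref{flow}) bounds $\dt g$ and $\N
\dt g$, and hence the time derivative of the connection.  Integrating in time,
we see that the bounds of Lemma \ref{comparison} hold, with a larger constant,
for every $g(t)$.  Thus the function
\begin{align*}
\phi(y,t) := \max \{ 1 + t - \brs{y}^2, 0 \}
\end{align*}
satisfies $\brs{\dt \phi} + \brs{\N \phi} + \brs{\N^2 \phi} \leq C$ wherever it
is positive.  Note that $\phi \leq 1$, and that $\phi$ vanishes on $\partial D$
and at $t = -1$.  Set
\begin{align*}
U_l := \phi^l \brs{u_l}, \qquad
b_l := \max_{0 \leq j \leq l} \left( \int_{-1}^0 \int_D U_j^2 \, dV dt
\right)^{\frac12},
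\end{align*}
with $U_0 = \brs{u_0}$.  The volume of $D$ is bounded, so $b_0 \leq CK$.

Let $0 \leq l \leq 2k-1$.  The indices in each product in Lemma \ref{evolution}
sum to at most $2k+1$, so at most one of them exceeds $k$.  Bounding every
factor but the highest by $1$, we obtain the linear inequality
\begin{align} \label{linearineq}
\brs{(\dt + L) u_l} \leq C \sum_{j \leq l+2} \brs{u_j}.
\end{align}
We pair $(\dt + L) u_l$ with $\phi^{2l+4} u_l$ and integrate over $D$.  The term
containing $L$ is
\begin{align*}
\int_D \IP{u_{l+2}, \N^2 (\phi^{2l+4} u_l)}
\geq&\ \int_D \phi^{2l+4} \brs{u_{l+2}}^2 - C \int_D \brs{u_{l+2}} \left(
\phi^{2l+3} \brs{u_{l+1}} + \phi^{2l+2} \brs{u_l} \right)\\
=&\ \int_D U_{l+2}^2 - C \int_D U_{l+2} (U_{l+1} + U_l).
\end{align*}
The term containing $\dt$ differs from $\frac12 \frac{d}{dt} \int_D \phi^{2l+4}
\brs{u_l}^2$ by at most $C \int_D U_l^2$, because $\dt \phi$ and $\dt g$ are
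bounded.  By (\ref{linearineq}), the sum of the two terms is at most $C \int_D
U_l \sum_{j \leq l+2} U_j$.  Integrating over $[-1,0]$ and applying the
Cauchy--Schwarz inequality, we arrive at
\begin{align} \label{energy}
\frac12 \int_D \phi^{2l+4} \brs{u_l}^2 dV \Big|_{t=0} + \int_{-1}^0 \int_D
U_{l+2}^2 \, dV dt \leq C b_{l+1} b_{l+2}.
\end{align}
It follows that $b_{l+2}^2 \leq C b_{l+1} b_{l+2}$, that is, $b_{l+2} \leq C
b_{l+1}$, for $0 \leq l \leq 2k-1$.  To start this chain we integrate by parts
once more:
\begin{align*}
\int_D U_1^2 = - \int_D \IP{u_0, \phi^2 \Delta u_0 + 2 \phi \N_{\N \phi} u_0}
\leq C \int_D U_0 (U_2 + U_1).
\end{align*}
This gives $b_1^2 \leq C b_0 b_2 \leq C b_0 b_1$, so $b_1 \leq C b_0$.  Therefore
$b_{2k+1} \leq C b_0 \leq CK$.  As $\phi(y,0) \geq \frac34$ for $\brs{y} \leq
\frac12$, we conclude from (\ref{energy}) and Cauchy--Schwarz that
\begin{align} \label{integralbound}
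\int_{\brs{y} \leq \frac12} \brs{u_l}(y,0) \, dy \leq CK, \qquad 0 \leq l \leq
2k-1.
\end{align}

It remains to evaluate at the origin.  Fix a smooth function $\eta(s)$ equal to
$1$ near $s = 0$ and to $0$ for $s \geq \frac12$.  Given $j \leq k$ and a unit
vector $\theta \in T_x M$, let $f(s)$ be the parallel transport of $u_j(s
\theta,0)$ to the origin along the $g(0)$-geodesic $s \mapsto s \theta$.  Then
$|f^{(i)}(s)| \leq \brs{u_{j+i}}(s \theta,0)$, and Taylor's formula yields
\begin{align*}
\brs{u_j}(x,0) = \frac{1}{(n-1)!} \brs{\int_0^{\frac12} (\eta f)^{(n)}(s) \,
s^{n-1} ds} \leq C \sum_{i=0}^n \int_0^{\frac12} \brs{u_{j+i}}(s \theta,0) \,
s^{n-1} ds.
\end{align*}
Averaging over $\theta$ turns the integrals on the right into constant multiples
of those in (\ref{integralbound}).  Since $j + n \leq 2k-1$, the proposition
follows.
\end{proof}

\section{Proofs of Theorems \ref{global} and \ref{local}} \label{proofsec}

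The idea is as follows.  We take the best constant $A$ for which $\brs{u_j} \leq
(A/w)^{j+2}$, where $w$ is a weight supported in a spacetime cone.  This bound
keeps $w$ from changing much over a time of order $(w/A)^4$, so Proposition
\ref{linear} applies at the scale $w/A$.  It returns the same bound with two
fewer powers of $A$, and so $A$ cannot be large.

\begin{proof}[Proof of Theorem \ref{local}]  Rescale so that $r = 1$, and hence
$K \leq 1$.  Let $k = \max\{m,n+1\}$.  All constants depend only on $k$ and $n$.
On $M \times [0,1]$ define
\begin{align*}
w(x,t) := \max \{ t - d_{g(t)}(x_0,x), 0 \}.
\end{align*}
Then $w \leq t \leq 1$, $w(x_0,1) = 1$, and $\brs{\Rm} \leq K$ on $\{w > 0\}$.
Let $A$ be the least number in $[1,\infty)$ such that
\begin{align} \label{Adef}
\brs{u_j} \leq (A/w)^{j+2} \quad \mbox{on } \{w > 0\}, \qquad 0 \leq j \leq k.
\end{align}
Such a number exists by Lemma \ref{distance} (1).

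We first estimate $\dt w$.  By (\ref{flow}) and (\ref{Adef}), $\brs{\dt g} \leq
C (A/w)^4$ on $\{w > 0\}$.  If $w(x,t) > 0$, then $w$ increases at unit rate
along a minimizing $g(t)$-geodesic from $x$ to $x_0$.  So Lemma \ref{distance}
(2) shows, for almost every $t$ with $w = w(x,t) > 0$, that
\begin{align*}
\brs{\dt w} \leq 1 + C \int_0^\infty \frac{A^4 \, ds}{(w+s)^4} \leq \frac{C
A^4}{w^3}.
\end{align*}
Thus the Lipschitz function $w(x,\cdot)^4$ has derivative at most $C_1 A^4$ in
absolute value almost everywhere, and
\begin{align} \label{lipschitz}
\brs{w(x,t)^4 - w(x,t')^4} \leq C_1 A^4 \brs{t - t'} \qquad \mbox{for all } x \in
M,\ t,t' \in [0,1].
\end{align}

Now take any $(x_1,t_1)$ with $w_1 := w(x_1,t_1) > 0$, and set
\begin{align*}
\delta := \tfrac12 (1 + C_1)^{-\frac14}, \qquad \rho := \frac{\delta w_1}{A},
\qquad P := \overline{B}_{g(t_1)}(x_1,\rho) \times [t_1 - \rho^4, t_1].
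\end{align*}
Since $\rho^4 \leq w_1 \leq t_1$, the solution is defined on $P$.  For $(x,t)
\in P$, the triangle inequality gives $w(x,t_1) \geq w_1 - \rho \geq w_1/2$, and
then (\ref{lipschitz}) gives
\begin{align*}
w(x,t)^4 \geq \left( \tfrac{1}{16} - C_1 \delta^4 \right) w_1^4 = \delta^4 w_1^4
= (A \rho)^4.
\end{align*}
Hence on $P$ we have $\brs{\Rm} \leq K$ and, by (\ref{Adef}), $\brs{u_j} \leq
\rho^{-j-2}$ for $j \leq k$.  Proposition \ref{linear} therefore applies to
$\rho^{-2} g(t_1 + \rho^4 t)$ with curvature bound $\rho^2 K$, and shows that
$\brs{u_j}(x_1,t_1) \leq C K \rho^{-j}$.  As $(x_1,t_1)$ was arbitrary,
\begin{align} \label{improved}
\brs{u_j} \leq C_2 K (A/w)^j \quad \mbox{on } \{w > 0\}, \qquad 0 \leq j \leq k.
\end{align}

Finally we compare (\ref{improved}) with (\ref{Adef}).  If $A > 1$, then by
minimality $\sup w^{j+2} \brs{u_j} = A^{j+2}$ for some $j \leq k$.  By
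(\ref{improved}) and $K w^2 \leq 1$, this supremum is at most $C_2 A^j$.  So in
every case $A^2 \leq \max\{1,C_2\}$.  Evaluating (\ref{improved}) at $(x_0,1)$
with $j = m$ now gives $\brs{\N^m \Rm}(x_0,1) \leq CK$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp} and Theorem \ref{global}]  Given
$x_0 \in M$ and $t \in (0,T]$, put $r = (K + t^{-\frac12})^{-\frac12}$.  Then
$r^4 \leq t$ and $K \leq r^{-2}$, so Theorem \ref{local} applies on the time
interval $[t - r^4,t]$ and yields
\begin{align*}
\brs{\N^m \Rm}(x_0,t) \leq C K \left( K + t^{-\frac12} \right)^{\frac{m}{2}}
\leq C \left( K + t^{-\frac12} \right)^{1 + \frac{m}{2}}.
\end{align*}
These are the two asserted estimates.
\end{proof}

\end{document}
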